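\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\effdim}{\mathrm{effdim}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Questions}

\begin{document}

\title{Toral dynamics:\\ entropy determines dimension and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
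\maketitle

\begin{abstract}
Let $M$ be an integer matrix acting on the torus $\TT^d$ as an expanding map or as a hyperbolic automorphism. We compute the Euclidean dimension of every ergodic measure from the eigenvalues of $M$ and the entropies of the factors of the measure on quotient tori. If $M$ is totally irreducible, it follows that every closed invariant set $X$ satisfies $\dim(X)=\effdim(X)=D(\ent(X))$, where $D$ is an explicit piecewise linear function. This number bounds the Kolmogorov complexity rate of every point of $X$, and some point attains it. For a large class of expanding matrices, including all those with $d\le3$, we prove that a closed invariant set with specification carries a unique ergodic measure of full dimension. Without specification this fails: we construct a closed invariant subset of $\TT^3$ of dimension at least $1.5$, all of whose invariant measures live on a set of dimension less than $1.3$. Thus the theorem of Kenyon and Peres on measures of full dimension does not extend to all expanding toral endomorphisms.
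\end{abstract}

\tableofcontents

\section{Introduction}

Simpson \cite{simpson} proved that the entropy of a subshift, its Hausdorff dimension, and the largest complexity rate of its points are the same number. Our aim is to find out what becomes of this theorem for linear maps of the torus with its Euclidean metric. For a closed invariant set $X\subseteq\TT^d$ the three quantities are as follows.
\begin{enumerate}
\item The \emph{entropy} $\ent(X)$ counts orbit segments. Geometrically, it counts the boxes of a certain shape which are needed to cover $X$. If the map expands at several rates, these boxes are exponentially long and thin.
\item The \emph{Hausdorff dimension} $\dim(X)$ is defined by round balls. It therefore depends on how the thin boxes are stacked, and not only on how many there are.
\item The \emph{complexity} $\K_r(x)$ is the length of a shortest program which prints the first $r$ binary digits of each coordinate of $x$. The effective dimension $\effdim(X)$ is the supremum over $x\in X$ of $\liminf_r\K_r(x)/r$.
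\end{enumerate}
We shall show that, for an ergodic measure, the boxes overlap in projection only as much as the invariant subtori force them to.

Let $0<\gamma_1\le\cdots\le\gamma_u$ be the logarithms of the moduli of the eigenvalues of $M$ outside the unit circle, with multiplicity. Define $D_M$ by
\[
D_M(\gamma_1+\cdots+\gamma_j)=j\qquad(0\le j\le u)
\]
and linear interpolation. Put $D=D_M$ for an expanding map and $D=D_M+D_{M^{-1}}$ for a hyperbolic automorphism. Theorem \ref{thm:main} says that, if no power of $M$ preserves a proper nontrivial subtorus, then
\[
D(\ent(X))=\dim(X)=\effdim(X)
\]
for every closed invariant set $X$. No regularity or computability of $X$ is assumed.

This is deduced from Theorem \ref{thm:measure}, which gives the dimension of every ergodic measure with no irreducibility assumption. Complex eigenvalues, repeated eigenvalues and Jordan blocks are allowed. The heart of the matter is an entropy formula, Theorem \ref{thm:proj}. Theorems \ref{thm:full} and \ref{thm:gap} are our positive and negative results on measures of full dimension.

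\section{Where the problem comes from}

Simpson asked whether his theorem holds over amenable groups, and this has been answered \cite{alpeev,day,dou-zhang}. In all of these results the metric is built so that its balls are the cylinder sets. However, the model for Simpson's theorem, due to Furstenberg \cite[Proposition III.1]{furst}, is also a statement about Euclidean geometry: a closed subset of the circle invariant under $x\mapsto px$ has dimension $\ent(X)/\log p$. This suggests the following question.
\begin{quote}
If a closed subset of $\TT^d$ is invariant under an integer matrix, do entropies determine its Euclidean dimension and the complexity of its points?
\end{quote}

For diagonal matrices the subject begins with the carpets of Bedford \cite{bedford} and McMullen \cite{mcmullen}. Kenyon and Peres \cite{kp} proved that, for an expanding direct sum of conformal endomorphisms, every closed invariant set carries an invariant measure of full dimension. They left the other matrices open. Gatzouras and Peres \cite{gp} conjectured existence and uniqueness of an ergodic measure of full dimension for sets with specification under any smooth expanding map. For maps with nonconstant derivative, uniqueness was refuted by Barral and Feng \cite{bf} and existence by Das and Simmons \cite{ds}.

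The Ledrappier/Young theory \cite{young,ly,bps,djfeng} expresses the dimension of a measure through its entropies along invariant foliations. It does not evaluate those entropies. In the setting of Kenyon and Peres the leaves are subtori, but for a typical matrix they are dense, and one meets the overlap problem familiar from Bernoulli convolutions. The basic tool for that problem is Hochman's work on entropy growth under convolution \cite{hochman,hochman-d}. Jordan and Rapaport \cite{jr} extended Hochman's theorem on the line to ergodic measures. For $2\times2$ expanding matrices and $3\times3$ automorphisms, the dimension formula of Theorem \ref{thm:main} can be deduced from their theorem and the Ledrappier/Young theory. In higher dimensions the closest results known to me are those of Rapaport \cite{rap-diag} and Z.~Feng \cite{zfeng}, on attractors and Bernoulli measures of diagonal systems with exponential separation in each coordinate. An entropy formula for all self-similar measures on the line has recently been announced \cite{openai}. To my knowledge, the results below for arbitrary matrices and arbitrary ergodic measures are new.

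Our proof of Theorem \ref{thm:proj} does not quote these results, but it borrows several ideas. The overall strategy is Hochman's: surplus entropy at fine scales produces many translations, and their sum smooths the measure in some direction. The use of nearby exact overlaps in Lemma \ref{lem:sep} is in the spirit of \cite{rap-alg}. The resampling in Lemma \ref{lem:chain} comes from the entropic Balog/Szemer\'edi/Gowers theorem \cite{tao}. Splitting a measure into two-point measures is a device of Varj\'u \cite{varju}. Lemma \ref{lem:upper} adapts an averaging argument from \cite{kp}. The main additional ingredient is a variational problem over random subspaces, which takes the place of an inverse theorem.

\section{Background}

This section fixes notation and collects standard facts. Logarithms are to base $2$. The letter $C$ denotes a constant which may change from line to line. For a vector $z$, the symbol $\lfloor z\rfloor$ denotes the vector of integer parts. We shall use the following count of the cells of a hyperplane arrangement.
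\begin{equation}\label{eq:cells}
\parbox{0.85\textwidth}{If each of $m\ge1$ affine functions on $\RR^d$ varies by at most $R$ on a set, then their integer parts take at most $(Cm)^d$ joint values on that set, where $C=C(d,R)$.}
\end{equation}

\subsection{Shannon entropy}

Let $\xi$ take finitely many values and let $\eta$ take values in a compact metric space. Then $H(\xi\mid\eta)$ is the infimum of $-\EE\log q(\xi\mid\eta)$ over continuous positive probability kernels $q$. So it is a concave, upper semicontinuous function of the joint law. Its value at a mixture of two laws exceeds the mixture of its values by at most $1$.

We write
\[
\Delta(\xi_0,\ldots,\xi_k\mid\calG)=\sum_iH(\xi_i\mid\calG)-H(\xi_0,\ldots,\xi_k\mid\calG).
\]
This is the mean relative entropy of the conditional joint law with respect to the product of its marginals. It does not increase if each $\xi_i$ is replaced by a function of $\xi_i$ and $\calG$. It bounds the conditional mutual information between any one $\xi_i$ and all the others. By Pinsker's inequality, if $\Delta$ is small, then the conditional joint law is on average close to the product law in total variation.

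\subsection{Toral dynamics}

An integer matrix $M$ is \emph{expanding} if all its eigenvalues have modulus $>1$. It is a \emph{hyperbolic automorphism} if $\det M=\pm1$ and no eigenvalue has modulus $1$. In either case we call $M$ \emph{admissible} and write $Tx=Mx$ on $\TT^d=\RR^d/\ZZ^d$. The map $T$ is expansive. A nonempty closed set $X$ is \emph{invariant} if $TX\subseteq X$ in the expanding case, and if $TX=X$ in the automorphism case. Measures are Borel probability measures. The entropy $\ent(\mu)$ is an affine, upper semicontinuous function of the invariant measure $\mu$, and $X$ carries an ergodic $\mu$ with $\ent(\mu)=\ent(X)$. See \cite{walters}.

Now let $M$ be any invertible rational matrix. Let $\calW$ be the countable set of $M$-invariant subspaces of $\RR^d$ which are spanned by rational vectors. If $M$ is admissible and $W\in\calW$, then $M$ induces an admissible map of the torus $\RR^d/(W+\ZZ^d)$. We write $\mu_W$ for the image of $\mu$ on this torus. For any $M$-invariant subspace $U$ put
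\[
J(U)=\log|\det(M|_U)|,\qquad J(\{0\})=0.
\]

We call $M$ \emph{totally irreducible} if every positive power of $M$ has irreducible characteristic polynomial over $\QQ$. In that case $\calW=\{\{0\},\RR^d\}$. We call $M$ \emph{neat} if the numbers $\lambda/|\lambda|$, for $\lambda$ an eigenvalue, generate a torsion-free multiplicative group. Since this group is finitely generated, every $M$ has a neat power.

An \emph{expanding spectral subspace} $Z\subseteq\RR^d$ is the real part of the sum of the generalized eigenspaces for a conjugation-closed set of eigenvalues of modulus $>1$. The projection $\pi$ onto $Z$ along the other generalized eigenspaces is a polynomial in $M$ with real algebraic coefficients. In particular $\pi W=W\cap Z$ for $W\in\calW$.

\subsection{Digits}

Let $A\subset\ZZ^d$ be finite and let $S$ be the shift on $A^\NN$. For $a=(a_1,a_2,\ldots)\in A^\NN$ write $a_1^n=(a_1,\ldots,a_n)$ and $s_n(a)=\sum_{k=1}^nM^{n-k}a_k$. Then
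\begin{equation}\label{eq:cocycle}
s_{n+m}(a)=M^ms_n(a)+s_m(S^na).
\end{equation}
If $a$ is a stationary process and $W\in\calW$, subadditivity lets us define
\[
h_W=\lim_n\frac1nH(s_n\bmod W)=\inf_n\frac1nH(s_n\bmod W).
\]

Suppose $M$ is admissible, and identify $\TT^d$ with $[0,1)^d$. The \emph{digits} of $x$ are the integer vectors $a_k=M(T^{k-1}x)-T^kx$. They lie in a finite set, and the corresponding sums are $s_n(x)=\lfloor M^nx\rfloor$.

\begin{lem}\label{lem:digits}
Let $M$ be admissible and $W\in\calW$. Let $\epsilon>0$ be sufficiently small, and let $\calP$ be a grid partition of $\RR^d/(W+\ZZ^d)$ into cubes of diameter less than $\epsilon$.
\begin{enumerate}
\item If the images of $T^jx$ and $T^jx'$ in the quotient torus are within $\epsilon$ for $0\le j\le n$, then $s_n(x')-s_n(x)\bmod W$ lies in a set of at most $C$ elements which does not depend on $x,x'$.
\item Given $s_n(x)\bmod W$, there are at most $(C(n+1))^d$ possibilities for the $\calP$-name of $x$ over $[0,n]$.
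\item If $x$ has an invariant law $\mu$, then its digits satisfy $h_W=\ent(\mu_W)$. The digit process has entropy $\ent(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Work in $\RR^d/W$, where the image of $\ZZ^d$ is a lattice. In (1) write $x'-x=u+v$ with $u$ a bounded lattice vector and $|v|\le\epsilon$. Since $\epsilon$ is small, induction gives $|M^jv|\le\epsilon$ for $j\le n$. Hence $s_n(x')-s_n(x)=M^nu+O(1)$.

In (2), if $x$ and $x'$ give the same value, then $x'-x$ and $M^n(x'-x)$ are bounded. By hyperbolicity so is $M^j(x'-x)$ for $0\le j\le n$. Now apply (\ref{eq:cells}).

By expansiveness $\calP$ is a generator, so (1) and (2) give $h_W=\ent(\mu_W)$. The digit process is a factor of $\mu$, and its entropy is at least $h_{\{0\}}=\ent(\mu)$.
\end{proof}

\subsection{Kolmogorov complexity and dimension}\label{sec:K}

Let $\K$ denote prefix complexity \cite{dh}. A real vector $z$ appearing as an argument of $\K$ stands for $\lfloor z\rfloor$. Put $\K_r(x)=\K(2^rx)$ and
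\[
\effdim(X)=\sup_{x\in X}\liminf_{r\to\infty}\frac{\K_r(x)}r.
\]
This agrees with the definition by effective covers, and $\dim(X)\le\effdim(X)$; see \cite{dh,lm}. We use symmetry of information: $\K(\xi,\eta)=\K(\eta)+\K(\xi\mid\eta)$ up to a logarithmic error.

Consider a sequence of finite partitions whose atoms are named by finite objects, and let $Q_r(x)$ be the atom of the $r$th partition containing $x$. Kraft's inequality and the Borel/Cantelli Lemma give
\begin{equation}\label{eq:BC}
\K(Q_r(x))\ge-\log\mu(Q_r(x))-O(\log r)\quad\hbox{for $\mu$-almost all }x,
\end{equation}
relative to any fixed oracle. The reverse inequality holds, with the same error, if the oracle lists the atoms and their measures.

We write $\dim(\mu)=\alpha$ if $-\frac1r\log\mu(Q_r(x))\to\alpha$ almost everywhere, where $Q_r(x)$ is the dyadic cube of side $2^{-r}$. Then $\alpha$ is the least Hausdorff dimension of a set of full measure. A $T$-ergodic measure is the average of finitely many $T^p$-ergodic measures, which $T$ permutes cyclically, and $T$ preserves the dimension of sets. So in computing dimensions we are free to replace $M$ by a neat power.

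\section{Projected entropy is determined by rational subspaces}

One way to describe the projection $\pi s_n$ is to choose $W\in\calW$, give $s_n$ modulo $W$, and then give the position along $W\cap Z$ with no compression at all. The purpose of this section is to prove that there is no cheaper way.

\begin{thm}\label{thm:proj}
Let $M$ be a neat invertible rational matrix. Let $Z$ be an expanding spectral subspace, with projection $\pi$. Let $a$ be a stationary ergodic process with values in a finite set $A\subset\ZZ^d$. Then
\[
\lim_{n\to\infty}\frac1nH(\lfloor\pi s_n\rfloor)=\inf_{W\in\calW}\bigl(h_W+J(W\cap Z)\bigr).
\]
\end{thm}

Throughout the section, $P$ is the law of $a$ and $h$ is its entropy. We write $g$ for the left side (whose existence is shown below) and $G$ for the right side.

The plan is as follows. We choose a random subspace $U\subseteq Z$ of largest dimension along which the projected measure has full entropy. If $g<G$, an arithmetical argument finds surplus entropy modulo $U$ at exponentially fine scales. We turn this surplus into many almost independent translations which almost preserve the measure. Their sum fills out one more direction, contradicting the choice of $U$.

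\subsection{Rounding}

On $Z$ write $M=EM_+$, where $E$ acts on the generalized eigenspace of $\lambda$ as the scalar $\lambda/|\lambda|$. Then $M_+$ commutes with $E$ and has real eigenvalues $>1$. Let $\Gamma$ be the closure of the group generated by $E$. Its character group is torsion-free because $M$ is neat. So $\Gamma$ is a connected torus, possibly trivial.

Fix a $\Gamma$-invariant Euclidean norm on $Z$ with $\theta=\|M^{-1}\|<1$. (Start with any $\Gamma$-invariant Euclidean norm $|\cdot|_*$ and put $|z|^2=\sum_{k\ge0}|M^{-k}z|_*^2$.) Fix an orthonormal basis. Let $\GG$ be the compact space of all subspaces of $Z$. For $U\in\GG$ let $|z|_U$ be the distance from $z$ to $U$. Then
\[
\theta^{-1}|z|_U\le|Mz|_{MU}\le\|M\|\,|z|_U.
\]
Let $[z]_U$ be the vector of integer parts of the coordinates of the orthogonal projection of $z$ to $U^\perp$. If $[z]_U=[z']_U$ then $|z-z'|_U\le\sqrt d$. Conversely, if $U$ and $z'$ are known and $|z-z'|_U\le R$, there are at most $(2R+2)^d$ possibilities for $[z]_U$. Thus knowing $[z]_U$ is the same, up to $O(1)$ bits, as knowing $z$ within $O(1)$ modulo $U$. We use this constantly.

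Extend $J$ to a continuous function on $\GG$ by letting $2^{J(U)}$ be the factor by which $M:U\to MU$ multiplies volume. Put $J_n(U)=\sum_{j<n}J(M^jU)$. Write $z_n=\pi s_n$, and note that $|M^{-n}z_n|\le C$.

\begin{lem}\label{lem:cover}
Given $U$ and $[z_n]_{M^nU}$, there are at most $C2^{J_n(U)}$ possibilities for $[z_n]_{\{0\}}$.
\end{lem}

\begin{proof}
Two possible values of $z_n$ differ by $M^nu+v$ with $u\in U$ and $|v|\le\sqrt d$. Applying $M^{-n}$ gives $|u|\le C$. So $z_n$ lies within $\sqrt d$ of a known translate of the ellipsoid $\{M^nu\mid u\in U,|u|\le C\}$. All semiaxes of this ellipsoid are at least $1$, and its volume is at most $C2^{J_n(U)}$.
\end{proof}

Take $U=W\cap Z=\pi W$. Then $[z_n]_U$ is a function of $s_n\bmod W$, so the lemma gives the easy inequality $g\le G$.

\subsection{Entropy along a random subspace}

Let $\calR$ be the compact convex set of laws of pairs $(a,U)\in A^\NN\times\GG$ in which $a$ has law $P$. The map $\tau(a,U)=(Sa,MU)$ acts on $\calR$. For $\rho\in\calR$ put
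\[
F_n(\rho)=H\bigl(a_1^n\bigm|[z_n]_{M^nU},\,U\bigr).
\]
This is a concave function of $\rho$.

\begin{lem}\label{lem:F}
There is a constant $C$ such that, for all $n$ and $m$,
\begin{enumerate}
\item $F_{n+m}(\rho)\le F_n(\rho)+F_m(\tau^n\rho)+C$;
\item $\limsup_jF_n(\rho_j)\le F_n(\rho)+C$ whenever $\rho_j\to\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose we know $U$ and $[z_{n+m}]_{M^{n+m}U}$. By (\ref{eq:cocycle}), $z_n=M^{-m}z_{n+m}+O(1)$, so $O(1)$ bits give $[z_n]_{M^nU}$. A further $F_n(\rho)$ bits give $a_1^n$. Now $z_m(S^na)=z_{n+m}-M^mz_n$ is known within $O(1)$ modulo $M^{n+m}U$. So the remaining $m$ digits cost at most $F_m(\tau^n\rho)+O(1)$ bits.

(2) The variable $\eta=[z_n]_{M^nU}$ ranges over a fixed finite set. Pass to a subsequence which realizes the upper limit and along which the law of $(a,U,\eta)$ converges. By semicontinuity, the upper limit is at most $H(a_1^n\mid\eta,U)$ computed in the limit law. In that law the projection of $z_n$ lies in the closed cube named by $\eta$. So $\eta$ determines $[z_n]_{M^nU}$ up to $2^d$ choices.
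\end{proof}

For $\tau$-invariant $\rho\in\calR$ we may therefore define
\[
f(\rho)=\lim_n\frac{F_n(\rho)}n=\inf_n\frac{F_n(\rho)+C}n,\qquad p(\rho)=f(\rho)-\int J(U)\,d\rho.
\]
The functions $f$ and $p$ are affine, and they are upper semicontinuous by Lemma \ref{lem:F}(2). For $0\le e\le\dim Z$, let $p_e$ be the maximum of $p(\rho)$ over invariant $\rho\in\calR$ with $\dim U=e$ almost surely. Such $\rho$ exist, by averaging. Since $P$ is ergodic, they form a closed face of the set of all $\tau$-invariant measures. Hence the maximum is attained at an ergodic $\rho$.

Taking $U=\{0\}$ shows that the limit $g$ exists. This case and Lemma \ref{lem:cover} give
\[
p_0=h-g,\qquad p_e\le p_0\quad\hbox{for all }e.
\]
The next lemma says that the numbers $p_e$ also control laws which are not invariant.

\begin{lem}\label{lem:window}
As $\ell\to\infty$, uniformly over $\rho\in\calR$,
\[
F_\ell(\rho)-\int J_\ell(U)\,d\rho\le\ell\int p_{\dim U}\,d\rho+o(\ell).
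\]
\end{lem}

\begin{proof}
Take any $\rho_\ell\in\calR$ and a subsequence along which $\bar\rho_\ell=\frac1\ell\sum_{j<\ell}\tau^j\rho_\ell$ converges, say to $\rho$. Then $\rho\in\calR$ is invariant. Fix $m$. Apply Lemma \ref{lem:F}(1) to blocks of length $m$, average over the $m$ possible offsets, and use concavity. This gives
\[
F_\ell(\rho_\ell)\le\frac\ell m\bigl(F_m(\bar\rho_\ell)+C\bigr)+O_m(1).
\]
By Lemma \ref{lem:F}(2), letting $\ell$ and then $m$ tend to infinity, $\limsup F_\ell(\rho_\ell)/\ell\le f(\rho)$. Also $\frac1\ell\int J_\ell\,d\rho_\ell\to\int J\,d\rho$ and $\int p_{\dim U}\,d\rho_\ell\to\int p_{\dim U}\,d\rho$.

It remains to see that $p(\rho)\le\int p_{\dim U}\,d\rho$. Condition $\rho$ on the invariant event $\dim U=e$. The first marginal of the result is invariant and absolutely continuous with respect to $P$, so it equals $P$. Thus each conditioned law has $p\le p_e$, and we conclude because $p$ is affine.
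\end{proof}

From now on let $e$ be the largest index with $p_e=p_0$. Fix an ergodic $\rho\in\calR$ with $\dim U=e$ and $p(\rho)=p_0$, and let $(a,U)$ have law $\rho$. Put $J_\rho=\int J\,d\rho$ and $g_\rho=g-J_\rho$.

\begin{lem}\label{lem:rotation}
There is an $M_+$-invariant subspace $U_0$ such that $U$ is distributed as $\gamma U_0$, with $\gamma$ Haar distributed in $\Gamma$. Moreover $J(U)=J(U_0)=J_\rho$ almost surely, and
\begin{equation}\label{eq:rates}
H(a_1^n\mid U)=nh+o(n),\qquad H([z_n]_{M^nU}\mid U)=ng_\rho+o(n).
\end{equation}
\end{lem}

\begin{proof}
Regard $U$ as a line in the $e$th exterior power of $Z$. There $M_+$ has positive eigenvalues, so by the Jordan form $M_+^nU$ converges to an eigenline of $M_+$. Almost every $U$ is recurrent under $M=EM_+$, and is therefore the image of this eigenline under an element of $\Gamma$. Hence $M_+U=U$ and $MU=EU$. By ergodicity $U$ lies almost surely in a single $\Gamma$-orbit. Its law is $E$-invariant, hence $\Gamma$-invariant. Since $\Gamma$ acts by isometries commuting with $M$, the function $J$ is constant on the orbit.

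The factor $U\mapsto EU$ has entropy zero, so the Abramov/Rokhlin formula gives the first equation in (\ref{eq:rates}). Subtracting $F_n(\rho)$ gives the second, because $f(\rho)=p_0+J_\rho=h-g_\rho$.
\end{proof}

\subsection{Entropy at fine scales}

\begin{lem}\label{lem:sep}
There is a positive integer $L$ such that
\[
H\bigl([M^{Ln}z_n]_{M^{(L+1)n}U}\bigm|U\bigr)\ge(G-J_\rho)n-o(n).
\]
\end{lem}

\begin{proof}
The subspace $U_*=\bigcap_{\gamma\in\Gamma}\gamma U_0$ is invariant under $E$ and $M_+$, and $J(U_*)\le J(U_0)=J_\rho$. Let $\Lambda_n$ be the set of differences of two values of $s_n$. It has at most $|A|^{2n}$ elements. For a constant $L_1$ to be chosen, let $W_n$ be the span of the vectors $M^jw$ with
\[
0\le j<d,\qquad w\in\Lambda_n,\qquad|\pi w|_{U_*}\le2^{-L_1n}.
\]
By the Cayley/Hamilton Theorem, $W_n\in\calW$.

Choose a basis $v_1,\ldots,v_t$ of $W_n\cap Z=\pi W_n$ among the vectors $\pi M^jw$. We have $|v_i|\le2^{Cn}$ and $|v_i|_{U_*}\le C2^{-L_1n}$. The standard coordinates of $v_1\wedge\cdots\wedge v_t$ lie in a fixed number field, and their denominators and conjugates are bounded by $2^{Cn}$. A nonzero algebraic integer has norm of modulus at least $1$, so $|v_1\wedge\cdots\wedge v_t|\ge2^{-Cn}$. By Cramer's rule, each unit vector of $W_n\cap Z$ is a combination of the $v_i$ with coefficients at most $2^{Cn}$. It therefore lies within $2^{(C-L_1)n}$ of $U_*$.

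Here $C$ does not depend on $L_1$, so we may fix $L_1>C$. Then every limit point of $W_n\cap Z$ in $\GG$ is an invariant subspace of $U_*$. Hence $\limsup_nJ(W_n\cap Z)\le J_\rho$, and
\begin{equation}\label{eq:Wn}
H(s_n\bmod W_n)\ge nh_{W_n}\ge(G-J_\rho)n-o(n).
\end{equation}

Next, for $z\in Z$ the function $\phi(\gamma)=|z|_{\gamma U_0}^2$ is a trigonometric polynomial of bounded degree on the torus $\Gamma$. Its mean is a nonnegative quadratic form in $z$ with kernel $U_*$, so $\max\phi\ge|z|_{U_*}^2/C$. For nonzero trigonometric polynomials of bounded degree we have the Remez-type bound
\[
\Pr\bigl(|\phi(\gamma)|\le\epsilon\max|\phi|\bigr)\le C\epsilon^\alpha
\]
with a fixed $\alpha>0$. (In one variable, factor the polynomial. In several, use induction and Fubini's Theorem.) Each $w\in\Lambda_n\setminus W_n$ has $|\pi w|_{U_*}>2^{-L_1n}$, and $M^nU$ has the law of $U$. So for a large constant $L_2$, a union bound shows that with probability $1-o(1)$,
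\[
|\pi w|_{M^nU}>2^{-L_2n}\quad\hbox{for all }w\in\Lambda_n\setminus W_n.
\]

Choose $L$ with $\theta^L<2^{-L_2}$. If two words give the same value of $[M^{Ln}z_n]_{M^{(L+1)n}U}$, the difference $w$ of their sums satisfies $|\pi w|_{M^nU}\le\theta^{Ln}\sqrt d$. Hence, for $U$ outside a set of probability $o(1)$, this value determines $s_n\bmod W_n$. The exceptional set costs $o(n)$ bits. By (\ref{eq:rates}), conditioning on $U$ lowers the entropy in (\ref{eq:Wn}) by only $o(n)$.
\end{proof}

\subsection{Many translations}

Assume toward a contradiction that $\delta=G-g>0$. Then $e<\dim Z$, because otherwise (\ref{eq:rates}) gives $g_\rho=0$, hence $g=J(Z)\ge G$.

\begin{lem}\label{lem:chain}
Fix $k$. For each $n$, with $N=Ln$, there are a $\sigma$-algebra $\calC$, a $\calC$-measurable subspace $V$ distributed as $U$, a word $c$ distributed as $a_1^N$, and finitely valued random vectors $u_1,\ldots,u_k\in Z$ with $|u_i|_V\le\sqrt d$, such that
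\begin{enumerate}
\item $H(c\mid\calC)=Nh+o(n)$ and $\Delta(c,u_1,\ldots,u_k\mid\calC)=o(n)$;
\item $H([M^Nu_i]_{M^NV}\mid\calC)\ge\delta n-o(n)$ for each $i$;
\item $H([z_N(c)+M^N(u_1+\cdots+u_k)]_{M^NV}\mid\calC)\le Ng_\rho+o(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $V=M^nU$. In this proof all laws and entropies are conditional on $V$. Split $a_1^{n+N}$ into a head $b$ of length $n$ and a tail $c$ of length $N$. Put
\[
\eta=[z_n(b)]_V,\qquad\eta'=[M^Nz_n(b)+z_N(c)]_{M^NV}.
\]
By (\ref{eq:rates}) and the invariance of $\rho$, the mutual information of $b$ and $c$ is $o(n)$, and $H([z_N(c)]_{M^NV})=Ng_\rho+o(n)$. Hence $H(\eta'\mid b)\ge Ng_\rho-o(n)$. On the other hand $H(\eta\mid\eta')=O(1)$, so (\ref{eq:rates}) gives $H(\eta'\mid\eta)=Ng_\rho+o(n)$. Therefore
\begin{equation}\label{eq:head}
H(b\mid c)\ge H(b)-o(n),\qquad H(b\mid\eta,\eta')\ge H(b\mid\eta)-o(n).
\end{equation}

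We now run a Markov chain, starting from $(b^1,c^1)=(b,c)$. Given $(b^i,c^i)$, draw $(\tilde b^i,c^{i+1})$ afresh from the law of $(b,c)$ conditioned on having the same $(\eta,\eta')$ as $(b^i,c^i)$. Then draw $b^{i+1}$ afresh from the law of the head given that the tail is $c^{i+1}$. Each of the pairs $(b^i,c^i)$ and $(\tilde b^i,c^{i+1})$ has the law of $(b,c)$. Put
\[
u_i=z_n(b^i)-z_n(\tilde b^i),
\]
and let $\calC$ be generated by $V,\tilde b^1,\ldots,\tilde b^k$. Equality of the $\eta$'s gives $|u_i|_V\le\sqrt d$. Equality of the $\eta'$'s gives $z_N(c^{i+1})=z_N(c^i)+M^Nu_i+O(1)$ modulo $M^NV$. Summing over $i$ proves (3).

By the chain rule and the Markov property,
\[
H(c,b^1,\tilde b^1,\ldots,b^k,\tilde b^k)\ge H(c)+kH(b\mid c)+kH(b\mid\eta,\eta').
\]
Subtract $H(\tilde b^1,\ldots,\tilde b^k)\le kH(b)$ and use (\ref{eq:head}). This gives
\[
H(c,b^1,\ldots,b^k\mid\calC)\ge H(c)+kH(b\mid\eta)-o(n).
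\]
But $H(c\mid\calC)\le H(c)$, and $H(b^i\mid\calC)\le H(b\mid\eta)$ because $\tilde b^i$ determines the $\eta$ of $b^i$. So these inequalities are equalities up to $o(n)$, and $\Delta(c,b^1,\ldots,b^k\mid\calC)=o(n)$. This proves (1).

In particular, $\calC$ contains only $o(n)$ bits about $b^i$ beyond its $\eta$. Since $H(\eta)=ng_\rho+o(n)$, Lemma \ref{lem:sep} gives
\[
H([M^Nz_n(b^i)]_{M^NV}\mid\calC)\ge(G-J_\rho-g_\rho)n-o(n)=\delta n-o(n).
\]
As $z_n(\tilde b^i)$ is $\calC$-measurable, (2) follows.
\end{proof}

\subsection{One more direction}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
We shall choose integers $m,\ell,R,k,\ell'$ in this order, and then let $n\to\infty$. Constants $C$ depend on none of them, and $o(1)$ refers to $n\to\infty$. The last parameter is any $\ell'\ge\ell+m$ with $k\theta^{\ell'-\ell}\le1$. We use the objects of Lemma \ref{lem:chain}.

\medskip\noindent\emph{Step 1: a random window of scales.}
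Let $Y_i^j$ be the list of the values $[M^tu_i]_{M^tV}$ for $0\le t\le j$. Given $V$, there are at most $2^C$ possibilities for $Y_i^0$, and at most $2^C$ for $Y_i^{j+1}$ once $Y_i^j$ is known. Let $j$ be uniform in $\{0,\ldots,N-\ell'\}$ and independent of everything else. Let $\calG$ be generated by $j$, $\calC$, $c_1^j$ and $Y_1^j,\ldots,Y_k^j$. Write $V_j=M^jV$ and
\[
\xi_0=(c_{j+1},\ldots,c_{j+\ell}),\qquad\xi_i=Y_i^{j+\ell'}\quad(1\le i\le k).
\]
Fix an ordering of the finitely many values of $u_i$. Take the first one which, for the given $V$, produces the list $\xi_i$, and let $t_i$ be its image under $M^j$. Thus $t_i$ is a function of $\xi_i$ and $\calG$. Put $t=t_1+\cdots+t_k$. By the choice of $\ell'$,
\begin{equation}\label{eq:t}
\bigl|M^\ell t-M^{j+\ell}(u_1+\cdots+u_k)\bigr|_{V_{j+\ell}}\le\sqrt d.
\end{equation}
Finally put $\Xi=[z_\ell(\xi_0)+M^\ell t]_{V_{j+\ell}}$. We claim that
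\begin{align}
H(\Xi\mid[t]_{V_j},\calG)&\le\ell g_\rho+C+o(1),\label{eq:w1}\\
H(\xi_0\mid\calG)&\ge\ell h-o(1),\label{eq:w2}\\
H(Y_i^{j+\ell+m}\mid Y_i^{j+\ell},\calG)&\ge m\delta/L-o(1),\label{eq:w3}\\
\Delta(\xi_0,\ldots,\xi_k\mid\calG)&=o(1).\label{eq:w4}
\end{align}

For (\ref{eq:w1}), put $\zeta_j=[M^{j-N}z_N(c)+M^j\sum_iu_i]_{V_j}$. Any later $\zeta$ determines any earlier one up to $C$ bits. So for each fixed $j$,
\[
H(\zeta_{j+\ell}\mid\zeta_j,\calC)\le H(\zeta_{j+\ell}\mid\calC)-H(\zeta_j\mid\calC)+C.
\]
The sum over $j$ telescopes and is at most $\ell(H(\zeta_N\mid\calC)+C)+CN$. By Lemma \ref{lem:chain}(3), the average over $j$ is at most $\ell g_\rho+C+o(1)$. Now use (\ref{eq:cocycle}), (\ref{eq:t}), and the relation $M^{j-N}z_N(c)=z_j(c)+O(1)$ at $j$ and at $j+\ell$. Given $\calG$, they show that $[t]_{V_j}$ determines $\zeta_j$, and $\zeta_{j+\ell}$ determines $\Xi$, each up to $C$ bits. This proves (\ref{eq:w1}).

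For (\ref{eq:w2}), condition in addition on all the $u_i$. The sum over $j$ then telescopes to $\ell H(c\mid\calC,u_1,\ldots,u_k)$, up to an error independent of $n$, and Lemma \ref{lem:chain}(1) applies. For (\ref{eq:w3}), condition in addition on $c$ and on the other $u$'s. The sum telescopes to $m$ times the corresponding conditional entropy of $Y_i^N$, which is at least $\delta n-o(n)$ by Lemma \ref{lem:chain}(1),(2). For (\ref{eq:w4}), write $Y_0^j=c_1^j$ and enlarge $\xi_0$ to $Y_0^{j+\ell'}$. Bound the $i$th marginal entropy by $H(Y_i^{j+\ell'}\mid Y_i^j,\calC)$. The sum over $j$ is then at most $\ell'\Delta(Y_0^N,\ldots,Y_k^N\mid\calC)$ plus an error independent of $n$, and this is $o(n)$.

Given $\calG$, the number of possible values of $(\xi_0,\ldots,\xi_k)$ is bounded independently of $n$. Replace their conditional law by the product of its marginals. By (\ref{eq:w4}) and Pinsker's inequality, this changes the left side of (\ref{eq:w1}) by $o(1)$. It does not affect (\ref{eq:w2}), (\ref{eq:w3}), or the law of $\xi_0$. So we may assume from now on that $\xi_0,\ldots,\xi_k$ are independent given $\calG$.

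\medskip\noindent\emph{Step 2: pairs.}
Given $\calG$, generate each $\xi_i$ with $i\ge1$ as follows. Draw $Y_i^{j+\ell}$. Draw two conditionally independent extensions $\xi_i^0,\xi_i^1$ of it. Toss a fair coin $\varepsilon_i$ and put $\xi_i=\xi_i^{\varepsilon_i}$. Let $t_i^0,t_i^1$ be the corresponding vectors, and let $v_i$ be the orthogonal projection of $M^\ell(t_i^1-t_i^0)$ to $V_{j+\ell}^\perp$. Then $|v_i|\le\sqrt d$.

Call $v_i$ \emph{long} if $|v_i|\ge\kappa$, where $\kappa=\|M\|^{-m}$. Given $\calG$ and $\xi_i^0$, the part of $\xi_i^1$ up to level $j+\ell+m$ has at most $2^{Cm}$ possible values. If $v_i$ is not long, it has at most $(Cm)^d$, by (\ref{eq:cells}). Hence (\ref{eq:w3}) gives
\[
m\delta/L-o(1)\le1+d\log(Cm)+Cm\Pr(v_i\hbox{ is long}).
\]
Fix $m$ so that $m\delta/L\ge3+d\log(Cm)$, and put $\beta=1/(Cm)$. For large $n$, each $v_i$ is long with probability at least $\beta$. So with probability at least $\beta/2$, at least $\beta k/2$ of them are long. Call this the \emph{good event}. Note that $\beta$ and $\kappa$ do not depend on $\ell$.

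Given $\ell$, choose $R$ so large that the number $B$ of heads in $R$ fair tosses satisfies
\begin{equation}\label{eq:binomial}
H(B\mid\lfloor B/Q\rfloor)\ge\log Q-1\quad\hbox{for all integers }1\le Q\le\|M\|^\ell/\kappa+1.
\end{equation}
Then choose $k$ so large that any $\beta k/2$ vectors of length at most $\sqrt d$ include $R$ which are pairwise within $1/R$.

On the good event, use the pairs (and not the coins) to select a set $I$ of $R$ indices whose vectors $v_i$ are long and pairwise within $1/R$. Let $v$ be the first of these vectors, and put
\[
U'=V_j+\RR M^{-\ell}v,\qquad Q=\bigl\lceil1/|M^{-\ell}v|_{V_j}\bigr\rceil,\qquad B=\sum_{i\in I}\varepsilon_i.
\]
Then $\dim U'=e+1$, and $Q$ is in the range of (\ref{eq:binomial}). Comparing volumes gives $J_\ell(U')-J_\ell(V_j)=\log(|v|/|M^{-\ell}v|_{V_j})$. Off the good event put $I=\emptyset$, $v=0$, $U'=V_j$, $Q=1$, $B=0$. In both cases
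\begin{equation}\label{eq:Q}
\log Q\ge J_\ell(U')-\ell J_\rho-C.
\end{equation}

\medskip\noindent\emph{Step 3: the contradiction.}
Let $\calN$ be generated by $\calG$, all the pairs, the coins $\varepsilon_i$ with $i\notin I$, and $\lfloor B/Q\rfloor$. Modulo $V_{j+\ell}$ we have
\begin{equation}\label{eq:line}
M^\ell t=(\hbox{an $\calN$-measurable vector})+Bv+O(1).
\end{equation}
Given $\calN$, the number $B$ varies by at most $Q-1$. Applying $M^{-\ell}$ to (\ref{eq:line}), we see that $\calN$ determines $t$ within $O(1)$ modulo $V_j$. So (\ref{eq:w1}) gives
\begin{equation}\label{eq:up}
H(\Xi\mid\calN)\le\ell g_\rho+C+o(1).
\end{equation}

Since $\xi_0$ is distributed as $a_1^\ell$, the law of $(\xi_0,U')$ extends to some $\rho'\in\calR$. By (\ref{eq:line}), $\Xi$ and $\calN$ determine $z_\ell(\xi_0)$ within $O(1)$ modulo $M^\ell U'$. Once $\xi_0$ is also known, they determine $B$ up to $C/\kappa$ choices. Hence
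\[
H(\xi_0,B\mid\Xi,\calN)\le F_\ell(\rho')+\log(C/\kappa).
\]
On the other hand, $\xi_0$ is independent of the pairs and coins given $\calG$. So by (\ref{eq:w2}), (\ref{eq:binomial}) and (\ref{eq:Q}),
\[
H(\xi_0,B\mid\calN)\ge\ell h+\EE J_\ell(U')-\ell J_\rho-C-o(1).
\]
Subtract, and apply Lemma \ref{lem:window} to $\rho'$, writing its error term as $\ell\epsilon_\ell$ with $\epsilon_\ell\to0$. Since $p_e=p_0$ and $h-p_0-J_\rho=g_\rho$, we obtain
\[
H(\Xi\mid\calN)\ge\ell g_\rho+\ell\Bigl(\frac\beta2(p_0-p_{e+1})-\epsilon_\ell\Bigr)-\log(C/\kappa)-o(1).
\]
By the choice of $e$ we have $p_{e+1}<p_0$. So for large $\ell$ this contradicts (\ref{eq:up}). Therefore $g=G$.
\end{proof}

\section{Dimension = complexity = a function of entropy}

Let $M$ be admissible. Let $\chi_1<\cdots<\chi_b$ be the distinct positive values of $\log|\lambda|$, for $\lambda$ an eigenvalue, and put $1/\chi_{b+1}=0$. Let $Z_i$ be the spectral subspace for the exponents $\chi_1,\ldots,\chi_i$, with projection $\pi_i$, and let $Z_0=\{0\}$. For any invariant measure $\mu$ define
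\[
g_i(\mu)=\inf_{W\in\calW}\bigl(\ent(\mu_W)+J(W\cap Z_i)\bigr),\qquad
\Phi_M(\mu)=\sum_{i=1}^b\Bigl(\frac1{\chi_i}-\frac1{\chi_{i+1}}\Bigr)g_i(\mu).
\]
Put $\Phi=\Phi_M$ if $M$ is expanding, and $\Phi=\Phi_M+\Phi_{M^{-1}}$ if $M$ is an automorphism. In this section we show that, for neat $M$ and ergodic $\mu$, the number $\Phi(\mu)$ is both the dimension of $\mu$ and the complexity rate of its typical points. We then turn to closed invariant sets.

For $x\in[0,1)^d$ write $c_i(n)=\K(\pi_iM^nx)$. Given a precision $r$, put $n_i=\lfloor r/\chi_i\rfloor$, so that $n_1\ge\cdots\ge n_{b+1}=0$.

\begin{lem}\label{lem:geometry}
For every $x$ and every $W\in\calW$,
\begin{enumerate}
\item $c_i(n)\le\K(s_n\bmod W)+nJ(W\cap Z_i)+o(n)$;
\item $\K(\pi_iM^{n_i}x\mid2^rx)=o(r)$;
\item $\K(2^r\pi_bx)\le\sum_{i=1}^b(c_i(n_i)-c_i(n_{i+1}))+o(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $n$ and $s_n\bmod W$, we can list the possible values of $\lfloor\pi_is_n\rfloor$ by running through $A^n$. Lemma \ref{lem:cover} bounds the length of the list. This proves (1).

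On the spectral subspace of the single exponent $\chi_j$, the matrix $M^n$ multiplies all lengths by $2^{n\chi_j+o(n)}$. Since $n_i\chi_j\le r$ for $j\le i$, we get (2). The case $j=i$ shows that the $b$ vectors $\pi_iM^{n_i}x$, known within $O(1)$, determine $2^r\pi_bx$ within $2^{o(r)}$. Describe these vectors in the order $i=b,\ldots,1$. When we come to index $i$, we already know $\pi_iM^{n_{i+1}}x$ within $O(1)$. This last vector can also be computed within $O(1)$ from $\pi_iM^{n_i}x$. So by symmetry of information the step costs $c_i(n_i)-c_i(n_{i+1})+o(r)$ bits.
\end{proof}

We also need block coding, as in \cite{brudno} and \cite[Lemma 5.1]{simpson}. Fix $\ell$ and a prefix code for the values of $s_\ell\bmod W$. Let $\len(a)$ be the length of the codeword for $s_\ell(a)\bmod W$. Cut the digit sequence $a$ of $x$ into blocks of length $\ell$, using the best of the $\ell$ offsets. By (\ref{eq:cocycle}),
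\begin{equation}\label{eq:code}
\K(s_n\bmod W)\le\frac1\ell\sum_{t<n}\len(S^ta)+O(\log n).
\end{equation}

\begin{lem}\label{lem:typical}
Let $M$ be neat, let $\mu$ be ergodic, and put $h=\ent(\mu)$. For $\mu$-almost all $x$ and all $i$,
\begin{enumerate}
\item $\K(s_n\mid s_m,\pi_iM^nx)\le(n-m)(h-g_i(\mu))+o(n)$, uniformly in $m\le n$;
\item $c_i(n)=ng_i(\mu)+o(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $\ell$. For each value of $\lfloor\pi_is_\ell\rfloor$ fix a Shannon code for $a_1^\ell$ given that value. By Theorem \ref{thm:proj} and Lemma \ref{lem:digits}(3), the mean codeword length is $\ell(h-g_i(\mu))+o(\ell)$. Suppose we know $s_t$, where $t+\ell\le n$, and we know $\pi_iM^nx$ within $O(1)$. Then we know
\[
\pi_is_\ell(S^ta)=M^{t+\ell-n}\pi_iM^nx-M^\ell\pi_is_t+O(1)
\]
within a constant independent of $\ell$. So $C$ bits and one codeword give the next $\ell$ digits, hence $s_{t+\ell}$. Proceed from $m$ to $n$ in this way, with the best offset, writing out at most $2\ell$ digits at the ends. Apply the Ergodic Theorem to the codeword lengths, and let $\ell\to\infty$.

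(2) The possible names in Lemma \ref{lem:digits}(2) can be listed effectively. So (\ref{eq:BC}) and the Shannon/McMillan/Breiman Theorem give
\begin{equation}\label{eq:smb}
\K(s_n)\ge nh-o(n).
\end{equation}
Together with (1) for $m=0$, this gives $c_i(n)\ge ng_i(\mu)-o(n)$. Conversely, (\ref{eq:code}) and the Ergodic Theorem give $\K(s_n\bmod W)\le n\,\ent(\mu_W)+o(n)$ for each of the countably many $W$. Now apply Lemma \ref{lem:geometry}(1).
\end{proof}

\begin{thm}\label{thm:measure}
Let $M$ be a neat integer matrix which is expanding or a hyperbolic automorphism. For every ergodic measure $\mu$ and $\mu$-almost all $x$,
\[
\Phi(\mu)=\dim(\mu)=\lim_{r\to\infty}\frac{\K_r(x)}r.
\]
\end{thm}

\begin{proof}
Lemmas \ref{lem:geometry}(3) and \ref{lem:typical}(2) give
\begin{equation}\label{eq:a}
\K(2^r\pi_bx)\le r\Phi_M(\mu)+o(r).
\end{equation}
Lemmas \ref{lem:geometry}(2) and \ref{lem:typical}(1), applied on the intervals $[n_{i+1},n_i]$, give
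\begin{equation}\label{eq:b}
\K(s_{n_1}\mid2^rx)\le n_1h-r\Phi_M(\mu)+o(r).
\end{equation}
If $M$ is expanding, then $\pi_b$ is the identity, and (\ref{eq:smb}), (\ref{eq:a}), (\ref{eq:b}) give $\K_r(x)=r\Phi(\mu)+o(r)$.

If $M$ is an automorphism, we also have (\ref{eq:a}) and (\ref{eq:b}) for $M^{-1}$, whose data we mark with primes. The two projections sum to the identity, so adding the two versions of (\ref{eq:a}) gives the upper bound. By Lemma \ref{lem:digits}(2), $s_{n_1}$ and $s'_{n_1'}$ determine the name of $x$ over $[-n_1',n_1]$ up to $O(\log r)$ bits. The Shannon/McMillan/Breiman Theorem holds along this increasing sequence of intervals \cite{lindenstrauss}. So $\K(s_{n_1},s'_{n_1'})\ge(n_1+n_1')h-o(r)$. Subtracting the two versions of (\ref{eq:b}) gives the lower bound.

All of these arguments hold relative to any fixed oracle. Take one which computes the measures of the dyadic cubes. Then \S\ref{sec:K} gives $\dim(\mu)=\Phi(\mu)$.
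\end{proof}

Since we may pass to a neat power, this computes the dimension of every ergodic measure of every admissible matrix.

\begin{thm}\label{thm:main}
Let $M$ be a totally irreducible integer matrix which is expanding or a hyperbolic automorphism. Every ergodic measure satisfies $\dim(\mu)=D(\ent(\mu))$. Every closed invariant set $X$ satisfies
\[
D(\ent(X))=\dim(X)=\effdim(X),
\]
and this number is also the box dimension of $X$. Moreover
\[
\limsup_{r\to\infty}\frac{\K_r(x)}r\le\dim(X)\ \hbox{ for all }x\in X,\qquad
\lim_{r\to\infty}\frac{\K_r(x)}r=\dim(X)\ \hbox{ for some }x\in X.
\]
\end{thm}

\begin{proof}
Passing to a power multiplies entropies and exponents by the same factor, so we may assume that $M$ is neat. Since $\calW=\{\{0\},\RR^d\}$, we have $g_i(\mu)=\min(\ent(\mu),J(Z_i))$. Summation by parts, with $g_0=0$, gives
\[
\Phi_M(\mu)=\sum_i\frac{g_i(\mu)-g_{i-1}(\mu)}{\chi_i}=D_M(\ent(\mu)).
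\]
So the first assertion follows from Theorem \ref{thm:measure}. Put $h=\ent(X)$ and take an ergodic measure on $X$ of entropy $h$. We get $\dim(X)\ge D(h)$, and a point $x\in X$ with $\K_r(x)/r\to D(h)$.

It remains to prove that $\K_r(x)\le rD(h)+o(r)$ uniformly on $X$, because this bounds both $\effdim(X)$ and the upper box dimension. By Lemma \ref{lem:digits}(1), $s_\ell$ takes at most $2^{\ell h+o(\ell)}$ values on $X$. So (\ref{eq:code}) gives $\K(s_n)\le nh+o(n)$ uniformly. Choose $i$ with $J(Z_{i-1})\le h\le J(Z_i)$. The vector $s_{n_i}$ locates the component of $x$ with exponent $\chi_j$ within $2^{-n_i\chi_j+o(r)}$. For $j\ge i$ this is enough. For $j<i$ we need $r-n_i\chi_j+o(r)$ more bits per coordinate. Hence
\[
\K(2^r\pi_bx)\le n_ih+r\dim Z_{i-1}-n_iJ(Z_{i-1})+o(r)=rD_M(h)+o(r).
\]
For an automorphism, add the same estimate for $M^{-1}$.
\end{proof}

\begin{rem}
For expanding $M$ with $b\ge2$, total irreducibility is necessary. Suppose some power of $M$ is reducible, and let $W$ be a proper nontrivial rational subspace invariant under that power. The orbit $X$ of the corresponding subtorus satisfies $\dim(X)=D(\ent(X))$ only if the exponents of $W$ are the smallest $\dim W$ exponents of $M$. Choose $W$ minimal with an exponent equal to $\chi_b$. If the formula holds for $W$, then all exponents of $\RR^d/W$ equal $\chi_b$. In that case some irreducible factor has only the exponent $\chi_b$, and the formula fails for a minimal subspace belonging to that factor.
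\end{rem}

\section{Measures of full dimension}

In this section $M$ is expanding but may be reducible. The function $\Phi$ is concave and upper semicontinuous, but it need not be affine. This accounts for both of the theorems below.

\begin{lem}\label{lem:upper}
For every closed invariant set $X$ we have $\effdim(X)\le\max_\mu\Phi(\mu)$, where $\mu$ ranges over all invariant measures on $X$, ergodic or not.
\end{lem}

\begin{proof}
Let $x\in X$ have digits $a$. Extend functions of an integer to real arguments by rounding down, and write $\Av_R\phi=\frac1{\ln R}\int_1^R\phi(t)\frac{dt}t$. Let $P_n=\frac1n\sum_{t<n}\delta_{S^ta}$. Let $R\to\infty$ along a sequence for which $\Av_RP_t$ converges. The limit $P$ is shift-invariant.

The continuous map $a'\mapsto y=\sum_kM^{-k}a'_k$, taken modulo $\ZZ^d$, sends $S^ta$ to $T^tx$. So it sends $P$ to an invariant measure $\mu$ on $X$. The difference between $s_n(a')$ and $s_n(y\bmod\ZZ^d)$ is $M^n\lfloor y\rfloor+O(1)$, which takes boundedly many values. Hence the numbers $h_W$ of $P$ equal $\ent(\mu_W)$.

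Apply (\ref{eq:code}) with a code of $P$-mean length at most $H(s_\ell\bmod W)+2$, and let $\ell\to\infty$. We get $\limsup_R\Av_R(\K(s_t\bmod W)/t)\le\ent(\mu_W)$ for each $W$. By Lemma \ref{lem:geometry}(1), $\limsup_R\Av_R(c_i(t)/t)\le g_i(\mu)$. Rescaling the argument of a bounded function changes its $\Av_R$ by $o(1)$. So Lemma \ref{lem:geometry}(3) gives
\[
\Av_R\frac{\K_r(x)}r\le\sum_i\Bigl(\frac1{\chi_i}-\frac1{\chi_{i+1}}\Bigr)\Av_R\frac{c_i(t)}t+o(1)\le\Phi(\mu)+o(1).
\]
Hence $\liminf_r\K_r(x)/r\le\Phi(\mu)$.
\end{proof}

Call $M$ \emph{tame} if each repeated irreducible factor of its characteristic polynomial over $\QQ$ has all its roots of one modulus. This holds if $d\le3$, if the eigenvalues are distinct, or if $M$ is a direct sum of conformal integer matrices.

\begin{lem}\label{lem:finite}
We have $g_b(\mu)=\ent(\mu)$. If $M$ is tame, the infimum defining $g_i(\mu)$ may be restricted to a finite set $\calW_0$ which does not depend on $\mu$.
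\end{lem}

\begin{proof}
For $W'\subseteq W$ in $\calW$, Lemma \ref{lem:cover} applied in $\RR^d/W'$ gives
\begin{equation}\label{eq:bowen}
\ent(\mu_{W'})\le\ent(\mu_W)+J(W)-J(W').
\end{equation}
The case $W'=\{0\}$ gives the first assertion. Next, $\RR^d$ is the direct sum of the primary components $R_\phi=\ker\phi(M)^d$, where $\phi$ ranges over the irreducible factors. Each $W\in\calW$ is the direct sum of the $W\cap R_\phi$. If $\phi$ is not repeated, then $W\cap R_\phi$ is $\{0\}$ or $R_\phi$. If the roots of $\phi$ have one modulus, then either $R_\phi\cap Z_i=\{0\}$ or $R_\phi\subseteq Z_i$. In the first case add $R_\phi$ to $W$. In the second case delete the summand $W\cap R_\phi$ and use (\ref{eq:bowen}). Neither change increases $\ent(\mu_W)+J(W\cap Z_i)$. So sums of primary components suffice.
\end{proof}

Say that $x$ \emph{$\epsilon$-shadows} $y$ on $[t,t+m]$ if $T^{t+i}x$ is within $\epsilon$ of $T^iy$ for $0\le i\le m$. The set $X$ has \emph{specification} if for each $\epsilon>0$ there is $q$ such that any finitely many points of $X$ can be $\epsilon$-shadowed by one point of $X$, on any prescribed intervals separated by gaps of at least $q$. The image of a mixing shift of finite type has specification. In particular, so does the self-affine set $\{\sum_kM^{-k}a_k\mid a\in A^\NN\}$, taken modulo $\ZZ^d$, for any finite $A\subset\ZZ^d$. From now on fix $\epsilon$ as in Lemma \ref{lem:digits} for $W=\{0\}$.

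\begin{lem}\label{lem:glue}
Let $y_1,\ldots,y_k$ be independent random points. Suppose the random point $x$ $\epsilon$-shadows $y_j$ on $[t_j,t_j+m_j]\subseteq[0,n]$ for each $j$. Then
\[
H(s_n(x)\bmod W)\ge\sum_jH(s_{m_j}(y_j)\bmod W)-kC_W,
\]
where $C_W$ depends only on $M$ and $W$.
\end{lem}

\begin{proof}
Since $M$ is expanding, $s_n(x)\bmod W$ determines each $s_t(x)\bmod W$ with $t\le n$ up to boundedly many choices. Apply this to the $2k$ endpoints. By (\ref{eq:cocycle}) we obtain each $s_{m_j}(T^{t_j}x)\bmod W$. By Lemma \ref{lem:digits}(1), boundedly many further choices give $s_{m_j}(y_j)\bmod W$.
\end{proof}

\begin{thm}\label{thm:full}
Let $M$ be an expanding integer matrix with a power which is neat and tame. Let $X$ be a closed invariant set with specification. Then $\dim(X)=\effdim(X)$, and $X$ carries exactly one ergodic measure of dimension $\dim(X)$. If $M$ itself is neat and tame, then $\dim(X)=\max_\mu\Phi(\mu)$, where $\mu$ ranges over the invariant measures on $X$.
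\end{thm}

\begin{proof}
Assume first that $M$ is neat and tame. We claim that every maximizer $\mu$ of $\Phi$ is ergodic. The idea is that, if $\mu$ had two parts, we could gain entropy by switching from one to the other at a random time.

So suppose $\mu=\alpha\nu+(1-\alpha)\nu'$, where $0<\alpha<1$ and $\nu,\nu'$ are mutually singular invariant measures. Choose large integers $L,k,m$ in this order, with $k>q$. The constants below depend on none of them. Let $t$ be uniform in
\[
\{\lfloor\alpha m\rfloor+2ik\mid-L\le i\le L\}.
\]
Let $y,y'$ have laws $\nu,\nu'$, with $t,y,y'$ independent. Choose measurably a point $x\in X$ which $\epsilon$-shadows $y$ on $[0,t]$ and $y'$ on $[t+q,m]$. By Lemmas \ref{lem:glue} and \ref{lem:digits}(3), and because $h_W$ is an infimum,
\begin{equation}\label{eq:switch}
H(s_m(x)\bmod W\mid t)\ge m\,\ent(\mu_W)-C\qquad(W\in\calW_0\cup\{\{0\}\}).
\end{equation}

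Given $L$, take disjoint compact sets $F,F'$ with $\nu(F)$ and $\nu'(F')$ very close to $1$. Consider the $2L$ times $j=\lfloor\alpha m\rfloor+(2i+1)k$, where $-L\le i<L$. At each of them at least $k$ steps of shadowing remain. Since $M$ is expanding, $T^jx$ is within a distance exponentially small in $k$ of a point with law $\nu$ if $j<t$, and with law $\nu'$ if $j>t$. Also $s_m(x)$ determines $T^jx$ up to an error exponentially small in $m-j$. So, for large $k$ and $m$, we can recover $t$ from $s_m(x)$ with high probability, by testing whether each $T^jx$ is nearer to $F$ or to $F'$. By Fano's inequality we may arrange that $H(t\mid s_m(x))\le1$. With (\ref{eq:switch}) this gives
\begin{equation}\label{eq:gain}
H(s_m(x))\ge m\,\ent(\mu)+\log L-C.
\end{equation}

Now consider the compact set of all $(x',x_0,x_1,\ldots)\in X\times X^\NN$ such that $x'$ $\epsilon$-shadows $x_j$ on $[j(m+q),j(m+q)+m]$ for every $j$. It is invariant under the product of $T^{m+q}$ and the shift. By specification it projects onto $X^\NN$. So the law of a sequence of independent copies of $x$ lifts to an ergodic measure on it. Average the law of $x'$ under $T^0,\ldots,T^{m+q-1}$ to get an ergodic measure $\mu'$ on $X$. Lemma \ref{lem:glue}, and Lemma \ref{lem:digits}(3) for $M^{m+q}$, give
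\[
(m+q)\,\ent(\mu'_W)\ge H(s_m(x)\bmod W)-C_W.
\]
By (\ref{eq:switch}), (\ref{eq:gain}) and Lemma \ref{lem:finite},
\[
(m+q)\bigl(\Phi(\mu')-\Phi(\mu)\bigr)\ge\frac{\log L}{\chi_b}-C.
\]
For large $L$ this contradicts maximality, and the claim is proved.

Since $\Phi$ is concave, its maximizers form a convex set. They are all ergodic, so there is only one, say $\mu$. Theorem \ref{thm:measure} and Lemma \ref{lem:upper} give
\[
\Phi(\mu)=\dim(\mu)\le\dim(X)\le\effdim(X)\le\Phi(\mu),
\]
and every other ergodic measure on $X$ has smaller dimension.

In general, apply this to a neat tame power $M^p$, for which $X$ still has specification. Let $\mu$ be the unique $T^p$-ergodic measure of full dimension. Then $T\mu$ is another, so $T\mu=\mu$. The $T^p$-components of any $T$-ergodic measure of full dimension have full dimension, so they equal $\mu$.
\end{proof}

Finally we show that specification cannot be dropped.

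\begin{thm}\label{thm:gap}
Let
\[
M=\begin{pmatrix}3&1&0\\1&2&0\\0&0&2\end{pmatrix}.
\]
There is a closed invariant set $X\subseteq\TT^3$ with $\dim(X)\ge1.5$, all of whose invariant measures are carried by a set of dimension less than $1.3$. There is also a closed invariant set $X'$ with $\dim(X')<1.3<1.4<\effdim(X')$.
\end{thm}

\begin{proof}
Let $B$ be the upper $2\times2$ block. It is neat and totally irreducible, with eigenvalues $\lambda=(5-\sqrt5)/2$ and $\lambda'=(5+\sqrt5)/2$. Note that $1<\lambda<\sqrt2$. Let $v=(1,0)$. For $\omega,\varepsilon\in\{0,1\}^\NN$ put
\[
\Psi(\omega,\varepsilon)=\Bigl(\sum_{k\ge1}\omega_k\varepsilon_kB^{-k}v,\ \sum_{k\ge1}(1-\omega_k)\varepsilon_k2^{-k}\Bigr)\bmod\ZZ^3.
\]
The map $\Psi$ is continuous and intertwines the shift with $T$. Let $X_\omega$ be its image for a fixed $\omega$. Then $X_{000\cdots}$ is a circle, and $X_{111\cdots}$ is a $B$-invariant subset of $\TT^2$ of entropy at most $1$. By Theorem \ref{thm:main}, both have dimension at most
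\[
D_B(1)=1+\frac{1-\log\lambda}{\log\lambda'}=1.287\ldots.
\]
Let $X_*$ be the union of the countably many $X_\omega$ with $\omega$ eventually constant. A power of $T$ maps each of these into one of the two sets above. So $\dim(X_*)<1.3$.

We now construct a particular $\omega$. Fix $m$. Apply Theorem \ref{thm:proj} to $B^{2m}$, the $\lambda$-eigenline, and independent digits $\sum_{k\le m}\varepsilon_kB^{2m-k}v$ with fair bits $\varepsilon_k$. Since $v\notin B\ZZ^2$, different choices of bits give different sums $s_n$. So $h_{\{0\}}=m$, and the projected entropy is $\min(m,2m\log\lambda)=2m\log\lambda$. It follows that, for some large multiple $\ell_m$ of $2m$, there is a set of at least $\lambda^{(1-1/m)\ell_m}$ binary words of length $\ell_m$ with the following two properties. They are supported on the $1$'s of the pattern $1^m0^m1^m0^m\cdots$, and their values $\sum_k\varepsilon_k\lambda^{\ell_m-k}$ are pairwise at least $4$ apart.

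Let $\omega$ consist of $N_1$ blocks of length $\ell_1$, then $N_2$ blocks of length $\ell_2$, and so on, each block carrying its pattern, where $N_m\ge m\ell_{m+1}$. Ratios of consecutive block endpoints then tend to $1$, and the $0$'s of $\omega$ have density $1/2$. Choose a word uniformly and independently in each block, and consider $\sum_k\varepsilon_k\lambda^{-k}$. Since $\sum_{k\ge1}\lambda^{-k}<3$, two sequences which differ by a block endpoint $t$ give numbers at least $\lambda^{-t}$ apart. So an interval of length less than $\lambda^{-t}$ has probability at most $\lambda^{-(1-o(1))t}$. By the mass distribution principle, the first factor of $X_\omega$ projects to a set of dimension $1$ in the $\lambda$-eigenline. The second factor has dimension $1/2$. Hausdorff dimension is superadditive on products, so $\dim(X_\omega)\ge3/2$.

Let $\Omega$ be the orbit closure of $\omega$, and let $X=\Psi(\Omega\times\{0,1\}^\NN)$. The runs of $\omega$ have lengths tending to infinity, so every limit point of $S^n\omega$ is eventually constant. Any invariant measure on $X$ lifts to an invariant measure on $\Omega\times\{0,1\}^\NN$, whose first marginal is carried by these limit points. So it is carried by $X_*$.

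Finally, $\effdim(X_\omega)\ge3/2$, so some $x\in X_\omega$ has $\liminf_r\K_r(x)/r>1.4$. Let $X'$ be the orbit closure of $x$. It is contained in the union of $X_*$ and the countable orbit of $x$, so $\dim(X')<1.3$.
\end{proof}

\begin{rem}
No such example exists on $\TT^2$. If $M$ is totally irreducible, use Theorem \ref{thm:main}. Otherwise some neat power has integer eigenvalues. The proof of Lemma \ref{lem:finite} then reduces each infimum to a single $W$. So $\Phi$ is affine and attains its maximum at an ergodic measure, and Lemma \ref{lem:upper} applies. Thus, for every expanding endomorphism of $\TT^2$, every closed invariant set carries an ergodic measure of full dimension and satisfies $\dim(X)=\effdim(X)$.
\end{rem}

\begin{ques}
{\ }
\begin{enumerate}
\item Does Theorem \ref{thm:full} hold without tameness? We used tameness only to bound the constants $C_W$. The first case not covered is $B\oplus B$ on $\TT^4$.
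\item Is there an analog of Theorem \ref{thm:main} for ergodic automorphisms with eigenvalues of modulus $1$? Theorem \ref{thm:proj} applies to them, but it says nothing about the central direction.
\end{enumerate}
\end{ques}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\small
\bibitem{alpeev} A. Alpeev, Kolmogorov complexity and entropy of amenable group actions, arXiv:1809.01634.
\bibitem{bf} J. Barral and D.-J. Feng, Non-uniqueness of ergodic measures with full Hausdorff dimensions on a Gatzouras--Lalley carpet, \emph{Nonlinearity} 24 (2011).
\bibitem{bps} L. Barreira, Y. Pesin and J. Schmeling, Dimension and product structure of hyperbolic measures, \emph{Ann. of Math.} 149 (1999).
\bibitem{bedford} T. Bedford, \emph{Crinkly curves, Markov partitions and dimension}, Ph.D. thesis, Warwick, 1984.
\bibitem{brudno} A. A. Brudno, Entropy and the complexity of the trajectories of a dynamical system, \emph{Trudy Moskov. Mat. Obshch.} 44 (1982).
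\bibitem{ds} T. Das and D. Simmons, The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result, \emph{Invent. Math.} 210 (2017).
\bibitem{day} A. R. Day, Algorithmic randomness for amenable groups, arXiv:1802.03831.
\bibitem{dou-zhang} D. Dou and R. Zhang, A note on dimensional entropy for amenable group actions, arXiv:1712.06152.
\bibitem{dh} R. Downey and D. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.
\bibitem{djfeng} D.-J. Feng, Dimension of invariant measures for affine iterated function systems, \emph{Duke Math. J.} 172 (2023).
\bibitem{zfeng} Z. Feng, Dimension of diagonal self-affine measures with exponentially separated projections, preprint, 2025.
\bibitem{furst} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967).
\bibitem{gp} D. Gatzouras and Y. Peres, Invariant measures of full dimension for some expanding maps, \emph{Ergodic Theory Dynam. Systems} 17 (1997).
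\bibitem{hochman} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014).
\bibitem{hochman-d} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy in $\RR^d$, arXiv:1503.09043.
\bibitem{jr} T. Jordan and A. Rapaport, Dimension of ergodic measures projected onto self-similar sets with overlaps, \emph{Proc. London Math. Soc.} 122 (2021).
\bibitem{kp} R. Kenyon and Y. Peres, Measures of full dimension on affine-invariant sets, \emph{Ergodic Theory Dynam. Systems} 16 (1996).
\bibitem{ly} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, II, \emph{Ann. of Math.} 122 (1985).
\bibitem{lindenstrauss} E. Lindenstrauss, Pointwise theorems for amenable groups, \emph{Invent. Math.} 146 (2001).
\bibitem{lm} J. H. Lutz and E. Mayordomo, Dimensions of points in self-similar fractals, \emph{SIAM J. Comput.} 38 (2008).
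\bibitem{mcmullen} C. McMullen, The Hausdorff dimension of general Sierpi\'nski carpets, \emph{Nagoya Math. J.} 96 (1984).
\bibitem{openai} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint, 2026, github.com/openai/math.
\bibitem{rap-alg} A. Rapaport, Proof of the exact overlaps conjecture for systems with algebraic contractions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).
\bibitem{rap-diag} A. Rapaport, Dimension of diagonal self-affine sets and measures via non-conformal partitions, preprint, 2023.
\bibitem{simpson} S. G. Simpson, Symbolic dynamics: entropy = dimension = complexity, \emph{Theory Comput. Syst.} 56 (2015), 527--543; arXiv:1702.04394.
\bibitem{tao} T. Tao, Sumset and inverse sumset theory for Shannon entropy, \emph{Combin. Probab. Comput.} 19 (2010).
\bibitem{varju} P. Varj\'u, Absolute continuity of Bernoulli convolutions for algebraic parameters, \emph{J. Amer. Math. Soc.} 32 (2019).
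\bibitem{walters} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.
\bibitem{young} L.-S. Young, Dimension, entropy and Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 2 (1982).
\end{thebibliography}

\end{document}
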